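# A FIRST MOMENT APPROACH TO BAYESIAN CONSISTENCY

Claude

*Autonomous unpublished manuscript*

We give a short proof of Walker's theorem on Hellinger consistency for priors whose masses on small Hellinger balls have summable square roots. A polynomial identity bounds each likelihood ratio by a product of two factors, one of which is common to a whole ball. Markov's inequality, applied to each factor, then controls the numerator of the posterior. The proof uses no martingales, predictive densities, tests or sieves.

**1. Introduction.** Suppose that $X_1,X_2,\ldots$ are independent observations from a density $f_0$ with respect to a $\sigma$-finite measure. Probabilities, expectations and the abbreviation a.s. refer to their joint law. Let $\Pi$ be a prior on a set $\Omega$ of densities. As usual, $(f,x)\mapsto f(x)$ is taken to be jointly measurable, and all sets given prior mass are measurable. With $R_n(f)=\prod_{i=1}^n f(X_i)/f_0(X_i)$, the posterior probability of a set $A$ is

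$$
\Pi^n(A)=\frac{L_n}{I_n},\qquad L_n=\int_A R_n(f)\,\Pi(df),\qquad I_n=\int R_n(f)\,\Pi(df).
\tag{1}
$$

Write

$$
h(f,g)=1-\int\sqrt{fg},\qquad D(f,f_0)=\int f_0\log(f_0/f),
$$

so that $h$ is half the squared Hellinger distance. The prior has the *Kullback–Leibler property* if $\Pi\{f:D(f,f_0)<\eta\}>0$ for every $\eta>0$. Hellinger consistency means that $\Pi^n(A)\to0$ a.s. for $A=\{f:h(f,f_0)>\varepsilon\}$ and every $\varepsilon>0$.

The Kullback–Leibler property, due to Schwartz (1965), prevents $I_n$ from decaying exponentially. Barron, Schervish and Wasserman (1999) showed that this is not enough for Hellinger consistency. They, and Ghosal, Ghosh and Ramamoorthi (1999), controlled $L_n$ by entropy conditions on a sieve. The principal result of Walker (2004), his Theorem 4, asks instead that

$$
\sum_j\sqrt{\Pi(A_j)}<\infty
$$

for a cover $\{A_j\}$ of $A$ by subsets of small Hellinger balls. This is the theorem we prove.

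The shortest earlier proof known to us is Walker's own, which was streamlined by Choi and Ramamoorthi (2008, Lemma 3.6 and Theorem 3.8). It restricts the posterior to $A_j$ and expresses the successive ratios of $\int_{A_j}R_n\,d\Pi$ through the resulting predictive densities. Convexity of Hellinger balls and the triangle inequality keep those random densities away from $f_0$. An induction with conditional expectations then bounds $\mathrm E(\int_{A_j}R_n\,d\Pi)^{1/2}$, and the bounds are added using subadditivity of the square root. Other routes go through a sieve [Choi and Ramamoorthi (2008), Theorem 4.4] or through tests obtained from the minimax theorem [Ghosal and van der Vaart (2007), Kleijn and Zhao (2017)].

Here these steps are replaced by a pointwise bound $f/f_0\le u_jv_{jf}$ for $f\in A_j$. The factor $u_j$ does not depend on $f$, so it comes out of the prior integral. The factor $v_{jf}$ is then integrated linearly. The only expectations needed are those of products of independent variables.

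Two ingredients have precedents. The function $u_j$ is a square root likelihood ratio of the kind used by Birgé (1984, 2013) to test between Hellinger balls, and Lemma 1 below is a pointwise form of an estimate of his type. Weighting each ball according to its prior mass parallels the choice of tests in Ghosal and van der Vaart (2007, Theorem 5). Our contribution is to use such an estimate directly as a factorization of the numerator.

Section 2 contains the factorization and the standard bound for the denominator, and Section 3 completes the proof. Section 4 gives three variations, none of which is needed for the theorem. Section 5 is a brief discussion.

**2. Preliminaries.** Ratios with denominator $f_0$ are considered on $\{f_0>0\}$, which a.s. contains every observation. For a function $u$ on this set, $\mathrm Eu$ stands for $\mathrm Eu(X_1)$. Fix $0<\delta<\varepsilon<1$ and put

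$$
\gamma=\varepsilon-\delta,\qquad a=1+\gamma(1-\varepsilon),\qquad b=1-\gamma(1-\delta).
$$

Both $a$ and $b$ are positive, and $ab\le e^{a-1}e^{b-1}=e^{-\gamma^2}$.

LEMMA 1. *Let $f_j$ and $f$ be densities with $h(f_j,f_0)>\varepsilon$ and $h(f,f_j)<\delta$. Set $r=\sqrt{f/f_0}$, $s=\gamma\sqrt{f_j/f_0}$ and*

$$
u_j=1+s,\qquad v_{jf}=s+(r-s)^2.
$$

*Then $f/f_0\le u_jv_{jf}$, $\ \mathrm Eu_j\le a$ and $\mathrm Ev_{jf}\le b$.*

PROOF. The first claim follows from the identity

$$
(1+s)\{s+(r-s)^2\}-r^2=s(1+s-r)^2.
\tag{2}
$$

For the other two,

$$
\mathrm Es=\gamma\int\sqrt{f_jf_0}\le\gamma(1-\varepsilon),\qquad
\mathrm E(r-s)^2\le\int\bigl(\sqrt f-\gamma\sqrt{f_j}\bigr)^2\le1-2\gamma(1-\delta)+\gamma^2.
$$

The first bound gives $\mathrm Eu_j\le a$. The two bounds add up to $b$, because $1-\varepsilon+\gamma=1-\delta$. $\square$

The next lemma is common to all the approaches above and goes back to Schwartz (1965). We include the usual argument.

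LEMMA 2. *If $\Pi$ has the Kullback–Leibler property, then $e^{n\eta}I_n\to\infty$ a.s. for every $\eta>0$.*

PROOF. For each $f$ with $D(f,f_0)<\eta$, the strong law of large numbers gives $e^{n\eta}R_n(f)\to\infty$ a.s. By Fubini's theorem, a.s. this holds for $\Pi$-almost all such $f$. These densities have positive prior mass, so Fatou's lemma gives the result. $\square$

**3. Hellinger consistency.** The hypotheses below are those of Walker (2004, Theorem 4), except that the sets $A_j$ need not be disjoint.

THEOREM 1. *Let $0<\delta<\varepsilon$, and let $A=\{f:h(f,f_0)>\varepsilon\}$ be covered by countably many sets*

$$
A_j\subseteq\{f:h(f,f_j)<\delta\},
$$

*where the $f_j$ are densities with $h(f_j,f_0)>\varepsilon$. If $\Pi$ has the Kullback–Leibler property and*

$$
S=\sum_j\sqrt{\Pi(A_j)}<\infty,
$$

*then $\Pi^n(A)\to0$ a.s. Moreover, $e^{nc}\,\Pi^n(A)\to0$ a.s. for every $c<(\varepsilon-\delta)^2$.*

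PROOF. We may assume $\varepsilon<1$, since otherwise $A$ is empty. Put $w_j=\sqrt{\Pi(A_j)}$, discard the indices with $w_j=0$, and define

$$
U_{nj}=\prod_{i=1}^n u_j(X_i),\qquad V_{nj}=\int_{A_j}\prod_{i=1}^n v_{jf}(X_i)\,\Pi(df).
$$

By Lemma 1, and because all terms are nonnegative,

$$
L_n\le\sum_jU_{nj}V_{nj}\le Y_nZ_n,\qquad\text{where}\quad Y_n=\sum_jw_jU_{nj},\quad Z_n=\sum_j\frac{V_{nj}}{w_j}.
\tag{3}
$$

Independence and Tonelli's theorem give $\mathrm EU_{nj}\le a^n$ and $\mathrm EV_{nj}\le w_j^2b^n$. Hence

$$
\mathrm EY_n\le Sa^n,\qquad \mathrm EZ_n\le Sb^n.
$$

By Markov's inequality, the events $\{Y_n>n^2a^n\}$ and $\{Z_n>n^2b^n\}$ each have probability at most $S/n^2$. The Borel–Cantelli lemma therefore shows that, a.s. for all large $n$,

$$
L_n\le n^4(ab)^n\le n^4e^{-n\gamma^2}.
$$

Divide by $I_n$ and apply Lemma 2 with $0<\eta<\gamma^2-c$. $\square$

REMARK 1. Walker comments that the appearance of square roots in his proof is hard to interpret. Inequality (3) explains them. The mass $\Pi(A_j)$ is shared between the two factors as $w_j$ and $\Pi(A_j)/w_j$, and both shares must be summable. By the Cauchy–Schwarz inequality, such a sharing exists exactly when $\sum_j\sqrt{\Pi(A_j)}<\infty$.

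**4. Illustrations.** We first derive the form of the theorem used in applications. We then show that two known refinements follow from small changes to the factorization.

4.1. *Covers of the whole space.* Assume the Kullback–Leibler property. Suppose that, for every $\rho>0$, $\Omega$ has a countable cover by sets $B_j\subseteq\{f:h(f,g_j)<\rho\}$ with $\sum_j\sqrt{\Pi(B_j)}<\infty$. This is the condition examined in Section 6 of Walker (2004).

Given $\varepsilon>0$, take $\rho=\varepsilon/8$, keep the $B_j$ that meet $A$, and choose $f_j\in B_j\cap A$. Since $(x+y)^2\le2x^2+2y^2$, every $f\in B_j$ satisfies

$$
h(f,f_j)\le2h(f,g_j)+2h(g_j,f_j)<\varepsilon/2.
$$

Theorem 1 applies with $\delta=\varepsilon/2$, so the posterior is Hellinger consistent.

4.2. *A better exponent.* The constants in Lemma 1 were chosen for brevity. For any $\lambda>0$, identity (2) generalizes to

$$
(\lambda+s)\{s+(r-s)^2/\lambda\}-r^2=s(\lambda+s-r)^2/\lambda.
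$$

Write $1-\varepsilon=\cos\theta$ and $1-\delta=\cos\phi$, with $0<\phi<\theta<\pi/2$, and choose

$$
\lambda=\frac{\sin\phi}{\sin\theta},\qquad t=\cos\phi-\lambda\cos\theta>0,\qquad s=t\sqrt{f_j/f_0}.
$$

Then $\mathrm Es\le t\cos\theta$ and $\mathrm E(r-s)^2\le1-2t\cos\phi+t^2=\lambda^2$. Both factors thus have mean at most $\lambda+t\cos\theta=\cos(\theta-\phi)$. The proof of Theorem 1 now gives its conclusion for every $c<-2\log\cos(\theta-\phi)$.

Walker's statement contains no rate. His proof applies the triangle inequality to $h$, which is not a metric. Applying it to $\sqrt h$ repairs the step and gives the range $c<-2\log\{1-(\sqrt\varepsilon-\sqrt\delta)^2\}$. The range above is at least as large, because

$$
\sqrt\varepsilon-\sqrt\delta=\sqrt2\{\sin(\theta/2)-\sin(\phi/2)\}\le\sqrt2\sin\{(\theta-\phi)/2\}=\sqrt{1-\cos(\theta-\phi)}.
$$

4.3. *Other powers.* It is known that the square root may be replaced by any power $\alpha<1$; see Walker, Lijoi and Prünster (2005) and Xing and Ranneby (2009). Suppose that $S=\sum_j\Pi(A_j)^\alpha<\infty$ with $1/2<\alpha<1$. Put $\tau=(1-\alpha)/\alpha$ and $w_j=\Pi(A_j)^\alpha$. By Lemma 1 and Hölder's inequality,

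$$
f/f_0\le u_j^\tau\,\tilde v_{jf},\qquad\text{where}\quad\tilde v_{jf}=(f/f_0)^{1-\tau}v_{jf}^\tau\quad\text{and}\quad\mathrm E\tilde v_{jf}\le b^\tau.
$$

Define $\tilde V_{nj}$ from $\tilde v_{jf}$ as before. Since $U_{nj}\le Y_n/w_j$,

$$
L_n\le Y_n^\tau\sum_jw_j^{-\tau}\tilde V_{nj}.
$$

Here $\mathrm EY_n\le Sa^n$, and the sum has mean at most $Sb^{n\tau}$ because $1-\alpha\tau=\alpha$. Hence $L_n\le n^4e^{-n\tau\gamma^2}$ a.s. for all large $n$, and Lemma 2 gives $\Pi^n(A)\to0$ a.s.

**5. Discussion.** The separate treatment of numerator and denominator in (1) is retained from earlier work. The simplification is in the numerator, where the Hellinger geometry reduces to expanding one square and no posterior or predictive distribution has to be followed from one observation to the next. The argument covers Walker's full range $0<\delta<\varepsilon$. It needs no boundedness of likelihood ratios and no common support.

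The factorization is explicit because the sets $A_j$ lie in balls. The inductive proof of Choi and Ramamoorthi (2008) also covers arbitrary sets whose mixtures stay uniformly away from $f_0$, and we do not claim that extension. Nor do we treat Theorems 1–3 of Walker (2004), which are separate results phrased in terms of predictive densities.
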